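\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\RR}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ve}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\ol}{\overline}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{Overdetermined problems for Hessian operators:\\ optimal stability and bubbling estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize
\noindent{\it Key words and phrases.} Serrin's problem, Hessian operators, Monge--Amp\`ere equation, Lipschitz stability, bubbling.

\noindent{\it 2020 Mathematics Subject Classification.} 35N25, 35B35, 35J60, 35J96.}

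\begin{abstract}
We prove that the ball is Lipschitz stable in the Serrin problem for the $k$-Hessian operator, for all $n\ge2$ and $1\le k\le n$. This replaces the H\"older rates of Gavitone, Masiello, Paoli and Poggesi with the optimal one, under the same assumptions. For the Monge--Amp\`ere equation the constant depends only on $n$.

We also treat domains of bounded diameter with no control on the interior sphere condition. They are close in measure to a union of disjoint equal balls, linearly in a weaker integral deviation. For $k<n$ we find the optimal Hausdorff rate with respect to this deviation: the exponent is $\min\{1/(n-k),2/n\}$, with a logarithm when $k=n/2$.
\end{abstract}

\section{Introduction}

\subsection{Stability of overdetermined problems for Hessian operators}

Throughout, $n\ge2$, $1\le k\le n$, $\Om\subset\RR^n$ is a bounded connected open set of class $C^2$, and $u\in C^2(\ol\Om)$ is the $k$-convex solution of
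\begin{equation}\label{pb}
S_k(D^2u)=\binom nk\ \text{ in }\Om,\qquad u=0\ \text{ on }\pa\Om .
\end{equation}
Serrin \cite{Se} and Weinberger \cite{We} showed for $k=1$ that $|\na u|$ can be constant on $\pa\Om$ only if $\Om$ is a ball. Brandolini, Nitsch, Salani and Trombetti \cite{BNST1} extended this to every $k$.

To measure the stability of this result, let $R$ be the mean of $|\na u|$ over $\pa\Om$, let $z$ be a global minimum point of $u$, and put
\[
\de=\big\||\na u|-R\big\|_{L^\infty(\pa\Om)},\qquad \rho_e=\max_{\pa\Om}|x-z|,\qquad \rho_i=\min_{\pa\Om}|x-z| .
\]
We write $d_\Om$ for the diameter and $r_i$ for the radius of the uniform interior sphere condition.

For $k=1$, logarithmic and H\"older estimates were proved in \cite{ABR,BNST2,CMV}, and Magnanini and Poggesi \cite{MP} improved the exponents, reaching $1$ in the plane. Linear estimates in all dimensions were found by Feldman \cite{Fe} for the distance in measure, under regularity bounds, and by Gilsbach and Onodera \cite{GO} near a ball, in H\"older norms. For $k=n$, a H\"older estimate is given in \cite{BNST3}. The whole range of $k$ was covered by Gavitone, Masiello, Paoli and Poggesi \cite[Theorem 1.1]{GMPP}, whose bound is
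\begin{equation}\label{old}
\rho_e-\rho_i\le C(n,r_i,d_\Om)\begin{cases}\de^{1/2}&n=2,\\ \de^{1/2}\log(1/\de)&n=3,\\ \de^{1/(n-1)}&n\ge4.\end{cases}
\end{equation}
Recently Hu, Jiang and Zhao \cite{HJZ} proved a linear estimate for the equation $\det(\Delta u\,I-D^2u)=1$, which in the plane is \eqref{pb} with $k=2$. Their constant depends on $C^{3,\alpha}$ bounds for $\pa\Om$ and on $\sup\Delta u$. They also mention a stability study for Hessian and Hessian quotient equations by Sun, Ma and Wo, which we have not seen.

Our main result is the optimal form of \eqref{old}.

\begin{theorem}\label{main}
For all $n\ge2$ and $1\le k\le n$ we have
\begin{equation}\label{lip}
\rho_e-\rho_i\le C\,\de,
\end{equation}
where $C$ depends only on $n$ and $d_\Om/r_i$. The constant depends only on $n$ in each of the following cases:
\begin{enumerate}
\item[(i)] $\de\le\de_0R$, for a suitable $\de_0=\de_0(n,d_\Om/r_i)>0$;
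\item[(ii)] $k=n$ and $\de\le R/2$.
\end{enumerate}
\end{theorem}

Ellipsoids show that the exponent $1$ is optimal, and tori show that (ii) fails for every $k<n$ (Example \ref{ex}). Unlike those of \cite{GMPP}, our constants are not explicit, since one step uses compactness.

\subsection{Stability without the interior sphere condition}

The radius $r_i$ serves only to exclude several balls joined by small necks. Our second result dispenses with it and uses a weaker deviation. Set
\[
M=\max_{\pa\Om}|\na u|,\qquad m=\min_{\pa\Om}|\na u|,\qquad
\ve=\frac1{n|\Om|}\int_{\pa\Om}H_{k-1}\big(M^k-|\na u|^k\big),
\]
where $H_{k-1}>0$ is the $(k-1)$-th mean curvature. By \eqref{flux} below, $\ve\le(M/m)^k-1$. Hence $\ve\le C(n)\de/R$ if $\de\le R/2$. For $k<n$ define
\[
\psi_k(t)=\begin{cases}t^{1/(n-k)}&k<n/2,\\ t^{2/n}\log(1/t)&k=n/2,\\ t^{2/n}&n/2<k<n.\end{cases}
\]

\begin{theorem}\label{bub}
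Assume $d_\Om\le DM$. There are $\ve_0,C>0$, depending only on $n$ and $D$, with the following property. If $\ve\le\ve_0$, then $\Om$ contains a union $\cU$ of $N\ge1$ disjoint balls of radius $R_*\in[(1-C\ve)M,M]$ such that:
\begin{enumerate}
\item[(i)] $|\Om\setminus\cU|\le CM^n\ve$;
\item[(ii)] if $k<n$ and $m\ge\frac9{10}M$, the Hausdorff distance between $\pa\Om$ and $\pa\cU$ is at most $CM\psi_k(\ve)$;
\item[(iii)] if $N=1$ and $\de\le\ve_0M$, then $\rho_e-\rho_i\le C(n)\de$.
\end{enumerate}
\end{theorem}

For $k=1$, closeness to a union of balls with a H\"older rate goes back to \cite{BNST2}. We know of no earlier bubbling estimate for \eqref{pb} with $k\ge2$. The rates in (i) and (iii) are attained by ellipsoids. The rate in (ii) is also optimal.

\begin{theorem}\label{sharp}
Let $1\le k<n$ and $0<\theta<1$. There are $c>0$ and a sequence of smooth domains with $M\to1$, $m\ge1-\theta$, $d_\Om\to2$ and $0<\ve\to0$, whose boundaries have Hausdorff distance at least $c\,\psi_k(\ve)$ from every sphere.
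\end{theorem}

Theorem \ref{sharp} concerns the deviation $\ve$. We do not construct connected domains with $N\ge2$ and $\de\to0$. Thus we do not decide whether, for $k<n$, the radius $r_i$ is needed in \eqref{lip}, or whether (ii) can be improved in terms of $\de$.

We start from the $P$-function of \cite{We,GMPP} and the integral identities of \cite{BNST1}. The sign of the $P$-function upgrades a square-root interior estimate to a linear one and yields the inscribed balls. To bound $\Om$ from outside we estimate contact sets, in the spirit of Cabr\'e \cite{Ca} and Savin \cite{Sa}. The main difficulty is that the ellipticity is not controlled near $\pa\Om$, so thin sheets and tentacles have to be ruled out by other means. This is the role of Lemma \ref{conc}. The function $\psi_k$ arises as a truncated Wolff potential; compare Labutin \cite{La}.

\subsection{Organization of the paper}

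Section 2 collects notation and algebraic facts. In Section 3 we construct $\cU$ and prove Theorem \ref{bub}(i). Section 4 contains the rest of Theorem \ref{bub} and the proof of Theorem \ref{main}. The examples, including Theorem \ref{sharp}, are in the Appendix.

\section{Notation and preliminaries}

We write $\nu$ for the outer unit normal and $\omega_n=|B_1|$. Volume and area elements are omitted.

\subsection{Elementary symmetric functions}

For a symmetric matrix $A$, let $S_j$ be the $j$-th elementary symmetric function of its eigenvalues, $E_j=S_j/\binom nj$, and $T_j=(\pa S_j/\pa a_{il})$, with $S_0=1$ and $S_{n+1}=E_{n+1}=0$. The following facts are standard \cite{Wa}. The matrix $T_j$ commutes with $A$, and
\[
T_1=I,\qquad T_jA=S_jI-T_{j+1},\qquad \tr T_j=(n-j+1)S_{j-1}.
\]
Newton's inequalities $E_{j-1}E_{j+1}\le E_j^2$ always hold. The cone $\Gamma_k=\{S_1,\dots,S_k>0\}$ is convex and is a component of $\{S_k>0\}$. If $A\in\Gamma_k$, then $T_j>0$ and $E_j^{1/j}\ge E_k^{1/k}$ for $1\le j\le k$, and the restriction of $A$ to any hyperplane lies in $\Gamma_{k-1}$.

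Inequalities like (a) below are used in the theory of Hessian measures \cite{TW}.

\begin{lemma}\label{alg}
Let $A\in\Gamma_k$, $E_k(A)=1$ and $\Lambda=\tr(T_kA^2)-kS_k$. With $C=C(n)$:
\begin{enumerate}
\item[(a)] $(k-j+1)\,T_j\le\frac kn(\tr T_j)\,I$ for $1\le j\le k<n$;
\item[(b)] $\Lambda\ge0$ and $|A-I|\le C(\Lambda+\sqrt\Lambda)$;
\item[(c)] if $a\ge1$ and $A\ge-aI$, then $\det(I+A/a)\le C\sum_{j=0}^{k-1}a^{-j}S_j$;
\item[(d)] if $0\le t\le\frac12$ and $A\ge(1-t)I$, then $|A-I|\le Ct$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The case $j=1$ is trivial, so let $l=j-1\ge1$. Fix an eigenvalue $\lambda$, and let $s_i$ be the elementary symmetric functions of the other $n-1$ eigenvalues. Then $s_0,\dots,s_{k-1}>0$, and $s_l$ is the corresponding eigenvalue of $T_j$. From $S_k=s_k+\lambda s_{k-1}>0$ and Newton's inequalities,
\[
-\lambda<\frac{s_k}{s_{k-1}}\le\frac{(n-k)l}{k(n-l)}\,\frac{s_l}{s_{l-1}} .
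\]
Hence $\tr T_j=(n-l)(s_l+\lambda s_{l-1})\ge\frac nk(k-l)s_l$.

(b) As in \cite{GMPP},
\[
\Lambda=S_1S_k-(k+1)S_{k+1}-kS_k=\tbinom nk\big[n(E_1-1)+(n-k)(1-E_{k+1})\big]\ge n(E_1-1)\ge0 .
\]
If $k=1$, then $\Lambda=|A-I|^2$. If $k\ge2$, then $E_2\ge1$, and
$|A-I|^2=n^2E_1^2-n(n-1)E_2-2nE_1+n\le n^2(E_1^2-1)$.

(c) We may assume $A'=I+A/a>0$. Since $E_l(A')=\sum_{j\le l}\binom lja^{-j}E_j(A)$ and $a^{-k}E_k(A)\le1$, we have $E_k(A')\le CE_{k-1}(A')$. The ratios $E_l(A')/E_{l-1}(A')$ are nonincreasing in $l$, so $\det A'\le CE_{k-1}(A')$.

(d) By monotonicity, $1\ge(1-t)^{k-1}\big(\frac kn\lambda_{\max}+\frac{n-k}n(1-t)\big)$. Thus $\lambda_{\max}\le1+Ct$.
\end{proof}

\subsection{Mean curvatures and Hessian operators}

We call a function $k$-convex if its Hessian lies in $\Gamma_k$. Such functions obey the comparison principle. From now on $S_j$, $E_j$, $T_j$ and $\Lambda$ are evaluated at $A=D^2u$, and $u$ is extended by zero outside $\Om$. The solution is smooth in $\Om$, and every $T_j$ is divergence free. We put
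\[
L[f]=\tr(T_kD^2f)=\operatorname{div}(T_k\na f).
\]
Since $\Delta u\ge n$,
\begin{equation}\label{ball}
B_r(y)\subset\Om\quad\Longrightarrow\quad u(x)\le\tfrac12\big(|x-y|^2-r^2\big)\ \text{ in }\RR^n .
\end{equation}
This gives $m\ge r_i$. Comparison with the solution in $B_{\rho_e}(z)$ gives $m\le\rho_e\le d_\Om$.

Let $H_j$ be the normalized $j$-th symmetric function of the principal curvatures of $\pa\Om$, with $H_0=1$. The tangential part of $A$ is $|\na u|$ times the second fundamental form, so $H_1,\dots,H_{k-1}>0$. In particular, $\Om$ is convex if $k=n$. We use the divergence, Minkowski and Poho\v zaev identities (see \cite{BNST1} and \cite[Section 2]{GMPP}):
\begin{align}
\int_{\pa\Om}H_{j-1}|\na u|^j&=n\int_\Om E_j(D^2u),\label{flux}\\
\int_{\pa\Om}H_j\langle x,\nu\rangle&=\int_{\pa\Om}H_{j-1},\label{mink}\\
\int_{\pa\Om}H_{k-1}\langle x,\nu\rangle|\na u|^{k+1}&=n(n+2)\int_\Om(-u).\label{poho}
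\end{align}
Identity \eqref{flux} holds for any $C^2$ defining function of $\Om$ that is negative inside.

For a radial function $\Psi(r)$ with $\Psi'>0$,
\begin{equation}\label{rad}
E_k(D^2\Psi)=\tfrac1n\,r^{1-n}\big(r^{n-k}(\Psi')^k\big)',
\end{equation}
and $\Psi$ is $k$-convex where this is positive.

We need two further results. First, if $\pa\Om$ is smooth and connected and $H_1,\dots,H_{k-1}>0$, then \eqref{pb} has a $k$-convex solution in $C^\infty(\ol\Om)$ \cite[Theorem 3]{CNS}.

The second is Savin's theorem \cite[Theorem 1.1]{Sa}. Let $F$ be degenerate elliptic, and smooth and uniformly elliptic near $0$, with $F(0)=0$. Then solutions of $F(D^2h)=0$ are arbitrarily small in $C^{2,\alpha}(B_{1/2})$ if they are small enough in $L^\infty(B_1)$. Take $F(X)=E_k(I+X)^{1/k}-1$ for $I+X\in\Gamma_k$, and $F(X)=-1$ otherwise. Scaling and Schauder estimates then give the following.

\begin{lemma}\label{savin}
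If $k$-convex solutions of $E_k(D^2u_j)=1$ converge locally uniformly in an open set to $\frac12|x-y|^2+\mathrm{const}$, then they converge in $C^\infty_{\rm loc}$.
\end{lemma}

\section{Closeness in measure to a union of balls}\label{s3}

In proving Theorem \ref{bub} we rescale so that $M=1$, which leaves $\ve$ unchanged. We assume $\ve>0$, since otherwise $\Om$ is a ball by \cite{BNST1}. Unless stated otherwise, constants depend only on $n$ and $D$, and $\ve$ is small in terms of them.

\subsection{The $P$-function and an integral estimate}

Let $Q=\frac12(1+2u-|\na u|^2)$, so that $\frac12-Q$ is Weinberger's $P$-function. Differentiating the equation gives $L[u_l]=0$, hence $L[Q]=-\Lambda\le0$. As $Q\ge0$ on $\pa\Om$, we get $Q\ge0$ in $\Om$. Consequently
\begin{equation}\label{grad}
-\tfrac12\le u\le0,\qquad u\text{ and }\sqrt{1+2u}\text{ are $1$-Lipschitz in }\RR^n .
\end{equation}

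\begin{lemma}
We have
\begin{equation}\label{int}
(n+2)\int_\Om(-u)\ge(1-2D\ve)|\Om|,\qquad \int_\Om Q+\int_\Om(-u)\Lambda\le C\ve .
\end{equation}
\end{lemma}

\begin{proof}
Place the origin in $\Om$. For $k\ge2$, \eqref{mink} and \eqref{flux} give
\[
\int_{\pa\Om}H_{k-1}\langle x,\nu\rangle\ge\int_{\pa\Om}H_{k-2}|\na u|^{k-1}=n\int_\Om E_{k-1}\ge n|\Om| .
\]
For $k=1$ the first and last terms are equal. Since $|x|\le D$ and $1-t^{k+1}\le2(1-t^k)$ on $[0,1]$, the first claim follows from \eqref{poho}. Next, $\int|\na u|^2=\int(-u)\Delta u\ge n\int(-u)$, so
\[
2\int_\Om Q\le|\Om|-(n+2)\int_\Om(-u)\le2D|\Om|\ve .
\]
Finally, $L[u]=kS_k$, and Green's formula gives
\[
\int_\Om(-u)\Lambda=\int_\Om u\,L[Q]=kS_k\int_\Om Q-\int_{\pa\Om}Q\langle T_k\na u,\nu\rangle\le kS_k\int_\Om Q.\qedhere
\]
\end{proof}

Write $q_y(x)=\frac12(|x-y|^2-1)$. Let $0<\sigma\le\frac1{100n}$ be a dimensional constant, to be fixed in Step 3 below. We call a critical point $y$ of $u$ a \emph{center} if $\ol B_{0.99}(y)\subset\Om$ and
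\begin{equation}\label{center}
|u-q_y|\le\sigma\ \text{ in }\ol B_1(y),\qquad \|u-q_y\|_{C^4(B_{0.99}(y))}\le\sigma .
\end{equation}

\begin{lemma}\label{qual}
If $\ve$ is small, every point $x$ with $u(x)\le-\sigma$ lies in $B_1(y)$ for some center $y$.
\end{lemma}

\begin{proof}
Suppose this fails at $x=0$ for solutions $u_j$ with $\ve_j\to0$. By \eqref{grad}, a subsequence converges locally uniformly in $\RR^n$ to some $u_\infty$. Let $V$ be the component of $\{u_\infty<0\}$ containing $0$. By \eqref{int} and Lemma \ref{alg}(b), $D^2u_j\to I$ in $L^1_{\rm loc}(V)$. Hence $u_\infty=q_y+c$ in $V$ for some $y$ and $c$, and $\na u_j\to\na u_\infty$ in $L^1_{\rm loc}(V)$. Then $Q_j\to c$ there, so $c=0$ by \eqref{int}. As $u_\infty=0$ on $\pa V$, we get $V=B_1(y)$.

By Lemma \ref{savin}, the convergence is locally smooth in $V$. So $u_j$ has a critical point $y_j\to y$. For large $j$ it is a center and $0\in B_1(y_j)$, a contradiction.
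\end{proof}

Let $z_1,\dots,z_N$ be all the centers. Since $u$ is strictly convex in $B_{0.99}(z_i)$, their mutual distances are at least $0.99$, so $N\le C$. The first inequality in \eqref{int} forces $\min u\le-\sigma$, so $N\ge1$.

\subsection{Proof of Theorem \ref{bub}(i)}

{\bf Step 1 (A linear interior estimate).} Translate a center to $0$ and set $h=u-q_0$. In $B_{0.9}$ we have $-u\ge c>0$, so \eqref{int} and Lemma \ref{alg}(b) give $\|D^2h\|_{L^1(B_{0.9})}\le C\sqrt\ve$. By \eqref{center}, $L$ is uniformly elliptic there, with coefficients bounded in $C^2$. Moreover $L[h_l]=0$ and $h_l(0)=0$. The Poincar\'e inequality and interior estimates therefore yield
\[
\|\na h\|_{C^3(B_{0.8})}\le C\sqrt\ve .
\]
The equation $E_k(I+D^2h)=1$ expresses $\Delta h$ as a polynomial in $D^2h$ without constant or linear terms. Hence $\|\Delta h\|_{C^2(B_{0.8})}\le C\ve$. Now consider
\[
f=h-\langle x,\na h\rangle=Q+\tfrac12|\na h|^2,\qquad \Delta f=-\Delta h-\langle x,\na\Delta h\rangle .
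\]
We have $\|f\|_{L^1(B_{0.8})}+\|\Delta f\|_{C^1(B_{0.8})}\le C\ve$, so $\|f\|_{C^2(B_{1/2})}\le C\ve$. Since $\na f(0)=0$ and $\pa_rf=-r\,\pa_r^2h$ along rays, we get $|\pa_r^2h|\le C\ve$. Also $h(0)=f(0)$ and $\na h(0)=0$. Thus $|h|\le C\ve$ in $\ol B_{1/2}$.

\medskip\noindent
{\bf Step 2 (Inscribed balls).} By Step 1, $\sqrt{1+2u}\le\frac12+C\ve$ on $\pa B_{1/2}(z_i)$. This function is $1$-Lipschitz and equals $1$ outside $\Om$. Hence $\ol B_{R_*}(z_i)\subset\Om$ with $R_*=1-C_0\ve$, for a suitable $C_0$. Set
\[
\cU=\bigcup_{i=1}^NB_{R_*}(z_i),\qquad v_i=\tfrac12\big(|x-z_i|^2-R_*^2\big)-u .
\]
The function $v_i$ is superharmonic in $\Om$, and $v_i\ge0$ by \eqref{ball}. By \eqref{grad}, $v_i(z_i)\le C_0\ve$. The mean value inequality gives
\begin{equation}\label{L1}
\int_{B_{R_*}(z_i)}v_i\le C\ve .
\end{equation}
Moreover, by Lemma \ref{qual} and \eqref{center},
\begin{equation}\label{out}
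-u\le2\sigma\quad\text{outside }\cU .
\end{equation}

\medskip\noindent
{\bf Step 3 (The balls are disjoint).} Suppose instead that $z_1=-\ell e_n$ and $z_2=\ell e_n$ with $0.99\le2\ell<2R_*$. Applying \eqref{center} for both centers at the point $z_1+e_n$ gives $2\ell(1-\ell)\le2\sigma$. So $1-\ell\le3\sigma$, and $u(0)\ge-4\sigma$. We have $0\in\Om$, and by \eqref{ball} the distance $r=\dist(0,\pa\Om)$ satisfies $0<r^2\le8\sigma$. From $v_1,v_2\ge0$ we obtain
\[
-u(x)\ge\tfrac12\big(|x_n|-|x|^2\big)\quad\text{in }\RR^n .
\]
Choose a unit vector $\xi$ with $r\xi\in\pa\Om$. The last inequality gives $|\xi_n|\le r$. In $B_r$ the function $-u$ dominates the Poisson integral of its boundary values, while $-u((1-t)r\xi)\le tr$. Dividing by $t$, letting $t\to0$ and using Fatou's lemma, we find
\[
\int_{\pa B_1}\frac{(|y_n|-r)^+}{|y-\xi|^n}\le n\omega_n .
\]
The integral of $|y_n|/|y-\xi|^n$ diverges when $\xi_n=0$. So, again by Fatou's lemma, the left side tends to infinity as $r\to0$ with $|\xi_n|\le r$. This is a contradiction once $\sigma=\sigma(n)$ is fixed small enough.

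\medskip\noindent
{\bf Step 4 (Volume).} By \eqref{L1}, $(n+2)\int_\cU(-u)\le R_*^2|\cU|+C\ve$. Then \eqref{int} and \eqref{out} give
\[
|\Om|-C\ve\le|\cU|+C\ve+2(n+2)\sigma\,|\Om\setminus\cU| .
\]
Since $2(n+2)\sigma\le\frac12$, we conclude that $|\Om\setminus\cU|\le C\ve$. \qed

\section{Uniform stability estimates}

We keep the notation of Section \ref{s3}.

\subsection{A barrier and a non-concentration estimate}

In this subsection $k<n$. Splitting the integral at $r=\mu^{1/n}$, one checks that, for fixed $a>0$ and small $\mu>0$,
\begin{equation}\label{wolff}
\int_{a\mu^{1/(n-k)}}^3g_\mu(r)\,dr\asymp\psi_k(\mu),\qquad\text{where }g_\mu(r)=\min\big\{\mu^{1/k}r^{1-n/k},\ \mu r^{1-n}\big\}.
\end{equation}
Here $\asymp$ denotes two-sided bounds with constants independent of $\mu$ and $r$. Note also that $\mu^{1/(n-k)}\le\psi_k(\mu)$ and $\mu=o(\psi_k(\mu))$.

\begin{lemma}\label{bar}
On $\pa\cU$ we have $-u\le C_1\psi_k(\ve)$.
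\end{lemma}

\begin{proof}
Let $B=B_{R_*}(z_i)$, $x_0\in\pa B$ and $r=|x-x_0|$. For a large constant $K$, put
\[
\mu=K\ve,\qquad s=\mu^{1/(n-k)},\qquad g(r)=(r^k+\mu r^{k-n})^{1/k}-r,\qquad G(r)=\int_r^3g .
\]
Then $g\asymp g_\mu$. For $s\le r\le2$ we have $\mu^{1/k}r^{1-n/k}=(s/r)^{(n-k)/k}\ge\mu r^{k-n}$, and therefore $rg(r)\ge c\mu$ and $G(r)\ge c\mu$.

By \eqref{rad}, $U=\frac12(|x-z_i|^2-R_*^2)-G(r)$ is a $k$-convex solution of $E_k=1$ for $r>0$. On $\pa B\setminus B_s(x_0)$, if $K$ is large,
\[
\pa_\nu U=R_*+\frac{rg(r)}{2R_*}\ge1-C_0\ve+cK\ve>1\ge\pa_\nu u .
\]
So the maximum of $u-U=G-v_i$ over $\ol B\setminus B_s(x_0)$ is attained on $\pa B_s(x_0)$.

Suppose that $v_i(x_0)>2s+G(s)$. Since $v_i$ is $2$-Lipschitz in $\ol B$, this maximum is negative. Then $v_i\ge cK\ve$ in $B\setminus B_s(x_0)$, which contradicts \eqref{L1} for large $K$. Hence $-u(x_0)=v_i(x_0)\le2s+G(s)$, and \eqref{wolff} concludes the proof.
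\end{proof}

Put $\Om'=\Om\setminus\bigcup_i\ol B_{0.95}(z_i)$ and $\Sigma_t=\{x\in\Om':|\na u|\le t\}$.

\begin{lemma}\label{conc}
Let $m\ge0.9$. If $x_0\in\ol\Om$, $r>0$ and $|u(x_0)|\le5r$, then
\[
\int_{\Sigma_{1/2}\cap B_r(x_0)}S_j\le C\ve\,r^{k-j}\qquad\text{for }0\le j\le k-1 .
\]
\end{lemma}

\begin{proof}
By \eqref{center} and the assumption on $m$, we have $|\na u|\ge0.9$ on $\pa\Om'$. So $\Sigma=\Sigma_{0.8}$ is a compact subset of $\Om'$. By \eqref{center} and \eqref{out}, $u\ge-0.06$ in $\Om'$, hence $Q\ge0.1$ on $\Sigma$. Setting $Y=\tr(T_kA^2)=\Lambda+kS_k$, we deduce from \eqref{int} that $|\Sigma|\le C\ve$ and
\begin{equation}\label{Y}
\int_\Sigma|u|\,Y\le C\ve .
\end{equation}

Choose smooth functions $\chi_1,\dots,\chi_k:\RR\to[0,1]$ such that $\chi_1=1$ on $(-\infty,\frac14]$, $\chi_{j+1}=1$ on the support of $\chi_j$, $\chi_k=0$ on $[0.64,\infty)$, and $(\chi_k')^2\le C\chi_k$. They and their derivatives are evaluated at $|\na u|^2$, so all integrands below vanish in $\Om'\setminus\Sigma$. For $1\le j\le k$ let
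\[
\zeta=\sqrt{r^2+|x-x_0|^2},\qquad X_j=\zeta^{j-k-1}(x-x_0),\qquad I_j=\int_{\Om'}\chi_j\,S_{j-1}\,\zeta^{j-k-1}.
\]
It suffices to show that $I_j\le C\ve$ for all $j$.

We have $DX_j=\zeta^{j-k-1}\big(I-(k-j+1)\,\xi\otimes\xi\big)$, where $\xi=(x-x_0)/\zeta$ has length less than $1$. Lemma \ref{alg}(a) gives
\[
\tr(T_jDX_j)\ge\big(1-\tfrac kn\big)\zeta^{j-k-1}\tr T_j .
\]
As $T_j$ is divergence free,
\begin{equation}\label{ibp}
cI_j\le\int_{\Om'}\chi_j\tr(T_jDX_j)=-2\int_{\Om'}\chi_j'\,\langle T_jA\na u,X_j\rangle .
\end{equation}
For $j<k$ we have $T_{j+1}>0$, so $|T_jA|=|S_jI-T_{j+1}|\le CS_j$. Since $|X_j|\le\zeta^{j-k}$, this gives $I_j\le CI_{j+1}$.

For $j=k$, the symmetric matrix $Z=T_kA=S_kI-T_{k+1}$ is divergence free, because $S_k$ is constant. A second integration by parts in \eqref{ibp} gives
\[
cI_k\le2\int_{\Om'}u\,\Big(2\chi_k''\,\langle ZX_k,A\na u\rangle+\chi_k'\tr(Z\,DX_k)\Big).
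\]
Diagonalizing $A$ shows that $|AZ|\le Y$ and $|Z|^2\le Y\tr T_k$. Moreover $|X_k|\le1$, $|DX_k|\le C/\zeta$, and $|u|\le6\zeta$ by \eqref{grad}. By \eqref{Y} and the Cauchy--Schwarz inequality,
\[
I_k\le C\ve+C\Big(\int_\Sigma|u|Y\Big)^{1/2}\Big(\int_\Sigma(\chi_k')^2S_{k-1}\frac{|u|}{\zeta^2}\Big)^{1/2}\le C\ve+C\sqrt{\ve I_k}.
\]
Thus $I_k\le C\ve$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{bub}(ii) and (iii)}

\begin{proof}[Proof of (ii)]
{\bf Step 1 ($\pa\Om$ is close to $\pa\cU$).} Let $d(x)=\dist(x,\cU)$, and let $t$ be the maximum of $-u+d/100$ over $\ol\Om\setminus\cU$, attained at $x_0$. It suffices to prove $t\le C\psi_k(\ve)$, so assume $t>2C_1\psi_k(\ve)$. By Lemma \ref{bar} and \eqref{grad}, $t\le C_1\psi_k(\ve)+2d(x_0)$. Hence $d(x_0)\ge t/4$.

Set $r=\min\{t/4,1/10\}$ and $a=1/(4r)\ge1$. Then $|u(x_0)|\le5r$, and $\ol B_r(x_0)$ does not meet $\cU$. By maximality,
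\[
u\ge u(x_0)-r/100\quad\text{in }\ol\Om\cap\ol B_r(x_0).
\]
For $y\in B_{r/10}(x_0)$, minimize $u+\frac a2|x-y|^2$ over this set. The value at $x_0$ is at most $u(x_0)+r/800$, while on $\pa B_r(x_0)$ it is at least $u(x_0)-r/100+r/10$. So a minimum point $x$ lies in $B_r(x_0)$. It is not on $\pa\Om$, where the outer normal derivative is positive because $a|x-y|<\frac12<m$. Therefore
\[
x\in\Sigma_{1/2}\cap B_r(x_0),\qquad D^2u(x)\ge-aI,\qquad y=x+\na u(x)/a .
\]
The area formula, Lemma \ref{alg}(c) and Lemma \ref{conc} give
\[
|B_{r/10}|\le C\sum_{j=0}^{k-1}r^j\int_{\Sigma_{1/2}\cap B_r(x_0)}S_j\le C\ve\,r^k .
\]
So $r\le C\ve^{1/(n-k)}$. For small $\ve$ this forces $t=4r\le C\psi_k(\ve)$.

\medskip\noindent
{\bf Step 2 ($\pa\cU$ is close to $\pa\Om$).} Let $x\in\pa B_{R_*}(z_i)$ and $t=\dist(x,\pa\Om)$. By \eqref{ball} and \eqref{grad}, $t\le1$. In $B_t(x)$ the function $-u$ is superharmonic and is at least $\frac12(R_*^2-|\cdot-z_i|^2)^+$. Taking means gives $-u(x)\ge ct$. Lemma \ref{bar} now yields $t\le C\psi_k(\ve)$.
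\end{proof}

\begin{proof}[Proof of (iii)]
Let $z_1=0$. By \eqref{out} and \eqref{center}, any global minimum point lies in $B_{0.99}$, where $0$ is the only critical point. So $z=0$. We have $m\ge1-2\de$ and $\ve\le C(n)\de$.

Set $\tau=\rho_e-1$. By reducing $\ve_0$ we can make $\tau$ smaller than any given positive dimensional constant. This follows from (ii) if $k<n$, and from (i) and the convexity of $\Om$ if $k=n$. In particular $d_\Om\le3$. The definition of a center does not involve $D$, so we may apply Section \ref{s3} with $D=3$. All constants now depend only on $n$. With $v=v_1\ge0$, part (i) and \eqref{L1} give
\begin{equation}\label{vL1}
\rho_i\ge1-C\de,\qquad\int_\Om v\le C\de .
\end{equation}

It remains to prove $\tau\le C\de$, so assume $\tau\ge2\de$. Let $\phi=\frac3{20}|x|^{20}$. As $\tau$ and $\de$ are small, $\phi\le\frac14$ in $\ol\Om$ and $|\na\phi|\ge\frac52$ on $\pa\Om$. For $|p|\le\tau/20$ consider
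\[
\Phi_p=v-\tau\phi+\langle p,x\rangle .
\]
On $\pa\Om$,
\[
\pa_\nu\Phi_p\le|x-\tau\na\phi|+|p|-m\le\big(1+\tau-\tfrac52\tau\big)+\tfrac\tau{20}-(1-2\de)<0 .
\]
So $\Phi_p$ attains its maximum over $\ol\Om$ at an interior point $x$. At a boundary point farthest from $0$ we have $v\ge\tau$. Comparing with that point gives $v(x)\ge\tau-\frac\tau4-\frac{3\tau}{20}\ge\frac\tau2$. Also $D^2u(x)\ge I-\tau D^2\phi\ge(1-C\tau)I$, so $|D^2v(x)|\le C\tau$ by Lemma \ref{alg}(d).

Thus the image of the set $\{x\in\Om:v\ge\tau/2,\ |D^2v|\le C\tau\}$ under $\na(\tau\phi-v)$ contains $B_{\tau/20}$. By the area formula and \eqref{vL1},
\[
|B_{\tau/20}|\le C\tau^n\,\big|\Om\cap\{v\ge\tau/2\}\big|\le C\tau^{n-1}\de .
\]
Hence $\tau\le C\de$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Rescale so that $M=1$. Then $r_i\le m\le R\le1$, and we can take $D=d_\Om/r_i$ in Theorem \ref{bub}.

\medskip\noindent
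{\bf Step 1 (There is only one ball).} Let $\de\le\de_0R$, with $\de_0(n,D)$ small. Then $\ve\le\ve_0$ and $0.9\le m\le d_\Om$, so $r_i\ge1/(2D)$. If $k=n$, then $u$ is strictly convex in a convex set, so $N=1$.

Let $k<n$ and $t=r_i/2$. A point $x\in\Om$ with $\dist(x,\pa\Om)<r_i$ has a unique nearest boundary point $y$. Indeed, the closed ball centered at $x$ through $y$ lies, except for $y$, in $B_{r_i}(y-r_i\nu(y))\subset\Om$. Send $x$ to $y-t\nu(y)$ if $\dist(x,\pa\Om)<t$, and leave the other points fixed. This is a continuous map of $\Om$ onto $\{x\in\Om:\dist(x,\pa\Om)\ge t\}$, so the latter set is connected.

This set contains all the centers. If $N\ge2$, it must therefore meet $\pa\cU$, and Theorem \ref{bub}(ii) gives $1/(4D)\le t\le C\psi_k(\ve)$. This is false for small $\de_0$. So $N=1$, and Theorem \ref{bub}(iii) proves case (i).

If $\de>\de_0R$, then $\rho_e-\rho_i\le d_\Om\le DR\le D\de/\de_0$. This proves \eqref{lip} in general.

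\medskip\noindent
{\bf Step 2 (The Monge--Amp\`ere equation).} Let $k=n$ and $\de\le R/2$, so that $m\ge1/3$. Since $\int_{\pa\Om}H_{n-1}=n\omega_n$, identity \eqref{flux} gives $3^{-n}\omega_n\le|\Om|\le\omega_n$. By John's lemma, $\Om$ contains an ellipsoid $E$ with $|E|\ge n^{-n}|\Om|$. Comparison with the quadratic solution in $E$ gives $\min u\le-\frac12(|E|/\omega_n)^{2/n}\le-c(n)$.

By \eqref{grad}, $\Om$ then contains a ball of radius $c(n)$. Being convex with volume at most $\omega_n$, it has diameter at most $C(n)$. So Theorem \ref{bub}(iii) applies with $D=C(n)$ when $\de$ is below a dimensional threshold. Above this threshold the estimate is trivial. This proves case (ii). \qed

\appendix
\section{Optimality of the estimates}

\begin{example}\label{ex}
(a) Let $u=\frac12(\sum a_ix_i^2-1)$, with $E_k(\operatorname{diag}(a_i))=1$, $a_i>0$ and $t=\max a_i-\min a_i$ small. On the boundary, $\min a_i\le|\na u|^2\le\max a_i$, so $\de+\ve\le Ct$. On the other hand $\rho_e-\rho_i\ge ct$, and $|\Om\setminus B|\ge ct$ for every ball $B\subset\Om$.

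(b) Let $k<n$, let $d$ be the distance from a circle of large radius $\ell$, and let $\Om=\{d<1\}$. The function $V=\frac12(\frac n{n-k})^{1/k}(d^2-1)$ is $k$-convex, with $E_k(D^2V)=1+O(1/\ell)$. So $u$ exists and lies between the functions $(1\pm C/\ell)V$. Thus $\de/R=O(1/\ell)$, while $\rho_e-\rho_i\to\infty$.
\end{example}

\begin{proof}[Proof of Theorem \ref{sharp}]
We construct a ball with a small spike. It suffices to take $\theta$ small and obtain $m\ge1-C\theta$. Here $C$ depends only on $n$, and $\mu\to0$ with $\theta$ fixed.

\medskip\noindent
{\bf Step 1 (The domain).} Let $\beta=1/(2n)$. For $0<r\le3$ define $b>0$, $g$, $\gamma$ and $G$ by
\[
(1+b)^k=1+\mu(1+r^\beta)r^{-n},\qquad g=rb,\qquad\gamma=r^{2\beta}g,\qquad G(r)=\int_r^3g .
\]
Then $g\asymp g_\mu$. Using $b(1+b)^{k-1}\le(1+b)^k-1\le kb(1+b)^{k-1}$ and differentiating, we find
\begin{equation}\label{b}
b(1+b)^{k-1}\le C\mu r^{-n},\qquad -n\le\frac{rb'}b\le-\frac{n-\beta}k\le-1-2\beta,\qquad r^2|b''|\le Cb .
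\end{equation}
So $b$, $g$ and $\gamma$ decrease, and $G+r|\gamma'|+r^2|\gamma''|\le C\gamma$.

Define $r_0$ by $g(r_0)=\theta$. Then $r_0\asymp\mu^{1/(n-k)}$, $\gamma=o(1)$ on $[r_0,3]$, and $\int_{r_0}^3b\le n\theta$. Put $\eta(r)=2r_0+\int_{r_0}^rg$, so that $\eta\ge rg$. Define $\ell=1+o(1)$ by $\ell^2=1+2\eta(3)=1+2\eta+2G$. With $r=|x|$ and a constant $K=K(n)$ to be chosen, set
\[
U=\frac{r^2}2+\eta-(\ell-K\gamma)x_n=q_{\ell e_n}+h,\qquad h=-G+K\gamma x_n,
\]
and $\Om=\{r_0<r<3,\ U<0\}$.

We have $U>0$ for $r=r_0$ and $r=3$, while $h=o(1)$ and $|\na h|\le2\theta$ in between. Hence $\pa\Om$ is a smooth radial graph over $\pa B_1(\ell e_n)$, of height $o(1)$ and bounded slope. On it, $|\na U|\ge1-3\theta$.

\medskip\noindent
{\bf Step 2 (The gradient of $U$).} Let $\kappa=b+Kx_n\gamma'/r$, so that $\na U=(1+\kappa)x-(\ell-K\gamma)e_n$. On $\pa\Om$ we have $(\ell-K\gamma)x_n=r^2/2+\eta>0$, which gives
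\[
|\na U|^2-1=\kappa\big((1+\kappa)r^2-2\eta\big)+2G-K\gamma(2\ell-K\gamma).
\]
There $0\le b-\kappa\le CKr^{2\beta}b$, so $0\le\kappa\le b$ for $r\le r_1(n,K)$. For such $r$, the right side lies between $-2b\eta-3K\gamma$ and $rg+2G-K\gamma$. Since $rg+2G\le C\gamma$, we can fix $K$ so that the upper bound is negative. For $r\ge r_1$ we have $|h|+|\na h|\le C\mu$. Altogether,
\begin{equation}\label{gU}
-C\mu\le1-|\na U|^k\le C(\mu+b\eta+\gamma)\quad\text{on }\pa\Om .
\end{equation}

\medskip\noindent
{\bf Step 3 (The solution).} We have $|D^2U-I|\le Cb$ and $|D^2(K\gamma x_n)|\le Cr^{2\beta}b$. By \eqref{rad} and \eqref{b},
\[
E_k(D^2U)=1+\tfrac\beta n\mu r^{\beta-n}+O(\mu r^{2\beta-n}),
\]
and hence
\begin{equation}\label{EU}
1-C\mu\le E_k(D^2U)\le1+C\mu r^{\beta-n}.
\end{equation}
Since $D^2U(\ell e_n)>0$, by continuity $U$ is $k$-convex in $\ol\Om$. So $H_1,\dots,H_{k-1}>0$, and \eqref{pb} has a smooth solution $u$. By comparison, $u\ge(1+C\mu)U$, and \eqref{gU} gives $M\le1+C\mu$. By \eqref{ball}, $M$ is at least the inradius of $\Om$, so $M\to1$.

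For the lower bound, let $\bar b(t)=b(\max\{r_0,t/2\})$. Then $\int_0^1\bar b\le C\theta$. As $0\le-U\le\min\{1,2r\}$ in $\Om$, we have $0<\Delta U\le n+C_2\bar b(-U)$. Let $W=U+F(-U)$, where $F(0)=0$ and $F'(t)=16C_2\int_t^1\bar b$. Then
\[
\Delta W=(1-F')\Delta U-16C_2\,\bar b(-U)|\na U|^2 .
\]
This is at most $n$ where $|\na U|\ge\frac14$. Elsewhere $r\ge\frac12$, and $\Delta W\le\Delta U\le n+C\mu$. Since $\Delta u\ge n$, we get $u\le(1-C\mu)W$. Therefore $m\ge1-C\theta$.

\medskip\noindent
{\bf Step 4 (The deviation).} By \eqref{flux} for $U$ and \eqref{EU}, $\int_{\pa\Om}H_{k-1}|\na U|^k\le n|\Om|+C\mu$. Also $H_{k-1}\le C(1+b)^{k-1}$. Hence \eqref{gU} and \eqref{b} give
\[
\int_{\pa\Om}H_{k-1}\le n|\Om|+C\mu+C\mu\int_{\pa\Om}\big(\eta+r^{1+2\beta}\big)r^{-n}.
\]
The area of $\pa\Om\cap B_t$ is at most $Ct^{n-1}$, and $\eta/r$ decreases. A dyadic decomposition bounds the last integral by
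\[
C+C\int_{r_0}^3\frac\eta{r^2}\,dr\le C+C\Big(2+\int_{r_0}^3b\,dr\Big)\le C .
\]
Therefore $\ve=\frac{M^k}{n|\Om|}\int_{\pa\Om}H_{k-1}-1\le C\mu$.

\medskip\noindent
{\bf Step 5 (The height of the spike).} Now $c>0$ may depend on $\theta$. Since $U(r_0e_n)>0>U(4r_0e_n)$, there is a point $x^*=r^*e_n\in\pa\Om$ with $r_0<r^*<4r_0$. As $r^*\gamma(r^*)=o(r_0)$, \eqref{wolff} gives
\[
|x^*-\ell e_n|^2-1=2G(r^*)-2Kr^*\gamma(r^*)\ge c\,\psi_k(\mu).
\]
On $\pa\Om\cap\{r\ge\frac12\}$ we have $|x-\ell e_n|=1+O(\mu)$. So the width of $\Om$ is at least $2+c\,\psi_k(\mu)$ in the direction $e_n$, and at most $2+C\mu$ in the direction $e_1$. In particular $\Om$ is not a ball, so $\ve>0$.

If $\pa\Om$ has Hausdorff distance $t$ from a sphere, these widths differ by at most $4t$. Hence $t\ge c\,\psi_k(\mu)\ge c\,\psi_k(\ve)$.
\end{proof}

\end{document}
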